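\documentclass{article}
\usepackage{amsmath, amssymb, amsthm, enumerate, mathrsfs, algpseudocode}
\usepackage[ruled]{algorithm}
\usepackage[margin=1in]{geometry}

\renewcommand{\L}{\mathscr{L}}
\renewcommand{\H}{\mathscr{H}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\genset}[1]{\langle#1\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}

\begin{document}
\title{The cost of computing finite semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We determine how much can be saved, in the worst case, by not enumerating a
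  finite semigroup given by generators. Assume that satisfiability of formulas
  of unbounded width, and the hyperclique problem, essentially require
  exhaustive search. If $U_n$ is the full transformation, symmetric inverse,
  partition, or general linear monoid, then finding the size of a subsemigroup
  of $U_n$, or the number of its Green's classes, takes time $|U_n|^{1-o(1)}$.
  Testing membership in a transformation semigroup of degree $n$ takes time
  $n^{n-o(n)}$, even if the semigroup is nilpotent. The general, regular, and
  inverse versions of the algorithm of East, Egri-Nagy, Mitchell, and P\'eresse
  all have the optimal exponent for computing the size. In two cases we show,
  unconditionally, that membership can be tested much faster. It takes time
  $|P_n|^{1/2+o(1)}$ in any subsemigroup of the partition monoid $P_n$, which
  matches our lower bound. In a regular transformation semigroup it takes time
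  $n^{n/2}2^{O(n)}$ and space $2^{O(n)}$, and time $2^{O(n)}$ if the subgroups
  are solvable.
\end{abstract}

\section{Introduction}

A \textit{transformation semigroup of degree $n$} is a set of functions from
$[n]=\{1,\ldots,n\}$ to itself that is closed under composition. If such a
semigroup is a group of permutations, then its size and its membership problem
can be settled in polynomial time from a generating set \cite{FHL}. For other
semigroups there are two approaches. One is to list the elements, as in the
algorithm of Froidure and Pin \cite{FP}. The other is to cut the semigroup into
Green's classes and to describe each class by a group. The second approach was
developed for transformations by Linton, Pfeiffer, Robertson, and Ru\v{s}kuc
\cite{LPRR}, among others. East, Egri-Nagy, Mitchell, and P\'eresse \cite{EEMP}
extended it to subsemigroups of any finite regular semigroup. Their principal
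examples include the full transformation monoid $T_n$, the symmetric inverse
monoid $I_n$, the partition monoid $P_n$, and the monoid $M_n(F)$ of matrices
over a finite field.

The experiments in \cite{EEMP} show very large gains when the Green's classes
are large, and none when they are trivial. It is natural to ask whether some
other method beats enumeration on every input. The known hardness results do not
answer this question. Membership is PSPACE-complete for transformation
semigroups \cite{Kozen} and for inverse semigroups \cite{BM,BMMW}, and its
complexity has been studied for many pseudovarieties \cite{BMT,FSTW}; see also
\cite{FJ}. These results do not distinguish a running time of $2^{\sqrt n}$
from one of $n^n$. In this paper we determine the exponent for most of the
problems in question.

Throughout, $S=\genset{X}$, and $O^*(f)$ means $f\cdot(n|X|)^{O(1)}$.
Exhaustive enumeration solves all the problems below, for subsemigroups of any
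of the four monoids $U_n$, in time $O^*(|U_n|)$. These problems can also be
solved in polynomial space, and so our lower bounds require hypotheses. We use
the following two.

\begin{enumerate}[\rm (A)]
  \item For every $\varepsilon>0$ there is $d$ such that satisfiability of
    formulas in conjunctive normal form, with $N$ variables and at most $N^d$
    clauses of unrestricted width, cannot be decided in time
    $O(2^{(1-\varepsilon)N})$.

  \item A \textit{$k$-system over $[M]$} consists of a relation
    $R_A\subseteq[M]^A$ for every $3$-element subset $A$ of $[k]$. A
    \textit{solution} is any $a\in[M]^k$ with $a|_A\in R_A$ for all $A$. The
    hypothesis is that for every $\varepsilon>0$ there are infinitely many $k$
    for which the existence of a solution cannot be decided in time
    $O(M^{(1-\varepsilon)k})$.
\end{enumerate}

Hypothesis (A) is usually called CNF-SETH; compare \cite{PW}. Hypothesis (B) is
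a weak form of the $3$-uniform hyperclique hypothesis \cite{LVW}. Neither is the
Exponential Time Hypothesis for formulas of bounded width, whose refutation has
recently been announced \cite{MIT,Ring}; we make no use of that hypothesis or of
its strong form. Every lower bound below is proved by an explicit reduction,
which is valid whatever the status of (A) and (B).

\begin{thm}\label{thm-size}
  Assume {\rm (A)}, and let $\varepsilon>0$. Let $U_n$ be $T_n$, $I_n$, $P_n$,
  or $M_n(F)$ for a fixed finite field $F$, and let $\K$ be any of Green's
  relations. Then neither the size nor the number of $\K$-classes of a
  subsemigroup of $U_n$ can be computed in time $O^*(|U_n|^{1-\varepsilon})$.
\end{thm}

\begin{thm}\label{thm-membership}
  Assume {\rm (B)}, and let $\varepsilon>0$. Then none of the following can be
  done in time $O^*(n^{(1-\varepsilon)n})$:
  \begin{enumerate}[\rm (a)]
    \item testing membership in a nilpotent subsemigroup of $I_n$, of $T_n$, or
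      of $P_n$;
    \item testing whether two given generators of a subsemigroup of $T_n$ are
      $\L$-related, or whether they are $\D$-related;
    \item computing the size of a left regular band contained in $T_n$.
  \end{enumerate}
  If we assume only that $\mathrm{FPT}\neq\mathrm{W}[1]$, then none of them can
  be done in time $O^*(n^{o(n)})$.
\end{thm}

Part (b) is in contrast with Green's $\R$-relation, which can be tested for two
given elements of $S$ in time $O^*(2^n)$ by the methods of \cite{EEMP,LPRR}.

\begin{thm}\label{thm-inverse}
  Assume {\rm (A)}, and let $\varepsilon>0$. Then it is not possible in time
  $O^*(2^{(1-\varepsilon)n})$ to test membership in an inverse subsemigroup of
  $I_n$, to compute its size, or to test whether a subsemigroup of $I_n$ is
  regular.
\end{thm}

The main algorithm of \cite{EEMP} has versions for arbitrary, regular, and
inverse semigroups. For transformations the first two take time $O^*(n^n)$, and
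for partial permutations the third takes time $O^*(2^n)$. By
Theorems~\ref{thm-size}, \ref{thm-membership}(c), and \ref{thm-inverse},
respectively, each version has the optimal exponent for computing the size.
Membership, however, can sometimes be tested much faster than the size can be
found. The next theorem uses no hypothesis.

\begin{thm}\label{thm-algorithms}
  \begin{enumerate}[\rm (a)]
    \item Membership in any subsemigroup of $P_n$ can be tested in time
      $O^*((2n)^n)$, and $(2n)^n=|P_n|^{1/2+o(1)}$.
    \item Regularity of a subsemigroup of $T_n$ can be tested in time
      $O^*(4^n)$.
    \item Membership in a regular subsemigroup $S$ of $T_n$ can be tested in
      time $O^*(n^{n/2}2^{O(n)})$ and space $O^*(2^{O(n)})$. If the subgroups
      of $S$ are solvable, then the time is $O^*(2^{O(n)})$.
  \end{enumerate}
\end{thm}

The following table collects the results. Factors $1+o(1)$ in the exponents are
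omitted, and an entry without an inequality is both an upper bound and, under
(A) and (B), a lower bound.

\begin{center}
  \begin{tabular}{l|c|c}
    subsemigroups & size & membership\\\hline
    arbitrary, in $T_n$ or $I_n$ & $n^n$ & $n^n$\\
    arbitrary, in $P_n$ & $n^{2n}$ & $n^n$\\
    arbitrary, in $M_n(F)$ & $|F|^{n^2}$ & $\leq|F|^{n^2}$\\
    regular, in $T_n$ & $n^n$ & $\leq n^{n/2}$\\
    inverse, in $I_n$ & $2^n$ & $2^n$
  \end{tabular}
\end{center}

The main difficulty lies in Theorem~\ref{thm-membership}(a). In reductions such
as those of \cite{BMMW,Kozen}, the state of a computation is held in the image
of a product, which carries at most $n$ bits. A permutation of that image
carries about $n\log n$ bits, but later generators cannot inspect it. We show
that nearly all of these bits can nevertheless be read any fixed number of
times, with every false reading detected at the end. The mechanism is
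convexity, as in Behrend's construction \cite{Behrend}. Abboud, Bringmann,
Hermelin, and Shabtay \cite{ABHS} used that construction to enforce consistency
in their lower bound for Subset Sum, and our reduction follows their plan. The
objects we need are analogues, in the symmetric group, of multicoloured sum-free
sets \cite{LS}; those with three colours are the multiplicative matchings of
\cite{BCCGU}. The idea of permuting a planar point set along several directions
appears in the work of Cohn and Umans \cite{CU}.

Section~\ref{section-prereq} fixes notation and states the results that we
quote. Section~\ref{section-encoding} contains two general constructions, one
for counting and one for membership. In Section~\ref{section-classes} we apply
them to particular semigroups and prove Theorems~\ref{thm-size},
\ref{thm-membership}, and \ref{thm-inverse}. The algorithms of
Theorem~\ref{thm-algorithms} are given in Section~\ref{section-algorithms}.
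Section~\ref{section-examples} contains an example and the questions that we
have not settled.

\section{Mathematical prerequisites}\label{section-prereq}

Functions act on the right, logarithms have base $2$, and running times refer to
a random access machine. The $o(n)$ in Theorem~\ref{thm-membership} is
understood to be effective. If $S$ is a subsemigroup of a monoid, then $S^1$ is
$S$ together with the identity of that monoid. See \cite{Howie} for Green's
relations $\R$, $\L$, $\H$, $\D$, and $\J$. In a finite semigroup $\D=\J$, and
if $y\in S^1x$ and $x\,\D\,y$, then $x\,\L\,y$. An element $x$ is
\textit{regular} if $x\in xSx$ or, equivalently, if it is $\L$-related to an
idempotent. A semigroup with zero is \textit{nilpotent} if all sufficiently long
products are zero; all its Green's relations are then trivial. A \textit{left
regular band} is a semigroup satisfying $x^2=x$ and $xyx=xy$.

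A partial transformation of degree $n$ can be regarded as a transformation of
degree $n+1$, by sending the points outside its domain to a new fixed point. In
particular, $I_n$ embeds in $T_{n+1}$. It also embeds in $P_n$ and in $M_n(F)$.

The elements of $P_n$ are the partitions of $[n]\cup-[n]$. The \textit{upper
part} and the \textit{lower part} of a block are its intersections with $[n]$
and $-[n]$. To form $xy$, identify each point $-i$ of $x$ with the point $i$ of
$y$, join the blocks that meet, and delete the identified points. The size of
$P_n$ is a Bell number, and $\log|P_n|=(2+o(1))n\log n$.

If $C$ and $C'$ are sets of integers of equal finite size, then $\theta(C,C')$
denotes the order-preserving bijection from $C$ to $C'$. If $C,C',D,D'$ all have
size $w$, then $\theta(C,C')\theta(D,D')$ equals $\theta(C,D')$ when $C'=D$, and
has rank less than $w$ otherwise.

Let $S=\genset{X}\leq T_n$ and let $\I=\{\im(x):x\in S^1\}$. For $I,J\in\I$ we
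write $I\sim J$ if $Iu=J$ and $Jv=I$ for some $u,v\in S^1$. We define the
permutation group $G_I=\{s|_I:s\in S^1,\ Is=I\}$.

\begin{prop}[\cite{LPRR}; see also Sections 2 and 5.3 of \cite{EEMP}]
  \label{prop-schreier}
  \begin{enumerate}[\rm (a)]
    \item If $I\sim J$, $u\in S^1$, and $Iu=J$, then there is $\bar u\in S^1$
      such that $\bar u|_J$ is the inverse of $u|_I$.
    \item In time $O^*(2^{O(n)})$ we can compute $\I$, the relation $\sim$,
      generators for every $G_I$, and an element $u\in S^1$ with $Iu=J$ for
      every pair $I\sim J$.
  \end{enumerate}
\end{prop}

\begin{thm}[Babai \cite{Babai}]\label{thm-babai}
  Given generators of $G\leq\sym(\Omega)$, and functions $\gamma$ and $\gamma'$
  with domain $\Omega$, it is possible in quasipolynomial time to find $g\in G$
  with $g\gamma=\gamma'$, or to report that there is none.
\end{thm}

By applying Theorem~\ref{thm-babai} to the action on ordered pairs, we can also
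find an element of $G$ taking one given partition of $\Omega$ to another.

\section{From assignments to products}\label{section-encoding}

\subsection{Counting products}

A \textit{factor system} in a finite monoid $W$ is a sequence $Y_1,\ldots,Y_g$
of non-empty subsets such that $(y_1,\ldots,y_g)\mapsto y_1\cdots y_g$ is
injective on $Y_1\times\cdots\times Y_g$. Its \textit{capacity} is
$\sum_j\log|Y_j|$. Any consecutive terms of a factor system form a factor
system.

\begin{prop}\label{prop-counting}
  Let $Y_1,\ldots,Y_g$ be a factor system in $W$ of capacity $N$, where every
  $|Y_j|$ is a power of $2$. Let $\Phi$ be a formula in conjunctive normal form
  with $N$ variables and $h\geq1$ clauses. In time polynomial in $h$,
  $\sum_j|Y_j|$, and the length of an element of $W$, we can compute an integer
  $e$ and sets $X_0\subseteq X\subseteq W\times I_c$, where $c=O(\log(gh+2))$,
  such that $S_0=\genset{X_0}$ and $S=\genset{X}$ satisfy:
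  \begin{enumerate}[\rm (a)]
    \item $|S|-|S_0|-e$ is the number of assignments that falsify $\Phi$;
    \item $|S/\K|-|S_0/\K|=|S|-|S_0|$ for each of Green's relations $\K$.
  \end{enumerate}
\end{prop}
\begin{proof}
  Divide the variables into groups of sizes $\log|Y_1|,\ldots,\log|Y_g|$, and
  identify $Y_j$ with the set of assignments to the $j$th group. Let
  $Y_{i,j}\subseteq Y_j$ consist of the assignments that make no literal of the
  $i$th clause true. Thus $(y_1,\ldots,y_g)$ falsifies $\Phi$ if and only if it
  belongs to $Y_{i,1}\times\cdots\times Y_{i,g}$ for some $i$.

  Let $w$ be least such that $\binom{2w}{w}\geq gh+2$, and let $c=2w$. Choose
  $w$-element sets $C_{i,j}\subseteq[c]$, for $i\in[h]$ and $0\leq j\leq g$, such
  that $C_{i,0}$ and $C_{i,g}$ do not depend on $i$, and there are no other
  coincidences. Let $Q$ be the set of order-preserving elements of $I_c$ of rank
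  less than $w$. Then $|Q|\leq4^c$, which is polynomial in $gh$. We define
  \begin{align*}
    X_0&=(\{1\}\cup Y_1\cup\cdots\cup Y_g)\times Q,\\
    X&=X_0\cup\{(y,\theta(C_{i,j-1},C_{i,j})):i\in[h],\ j\in[g],\ y\in Y_{i,j}\}.
  \end{align*}
  Let $V$ be the submonoid of $W$ generated by the sets $Y_j$. Since $Q$
  contains $\id_{\im(\theta)}$ for every $\theta\in Q$, we have $S_0=V\times Q$.
  Hence $S_0$ is the ideal of $S$ consisting of the elements whose second
  coordinate has rank less than $w$.

  \textbf{(a).} The elements of $S\setminus S_0$ are precisely those of the form
  \begin{equation}\label{eq-path}
    (y_{j+1}\cdots y_{j'},\ \theta(C_{i,j},C_{i,j'})),\qquad
    i\in[h],\quad 0\leq j<j'\leq g,\quad y_l\in Y_{i,l}.
  \end{equation}
  The second coordinate determines $j$ and $j'$, and the first then determines
  $y_{j+1},\ldots,y_{j'}$. If $(j,j')\neq(0,g)$, then the second coordinate also
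  determines $i$. The number of elements with $(j,j')\neq(0,g)$ is therefore
  $$e=\sum_{i=1}^h\ \sum_{\substack{0\leq j<j'\leq g\\(j,j')\neq(0,g)}}\
    \prod_{l=j+1}^{j'}|Y_{i,l}|.$$
  If $(j,j')=(0,g)$, then the second coordinate does not depend on $i$, and so
  these elements correspond bijectively to the assignments that falsify $\Phi$.

  \textbf{(b).} If $z=(v,\theta)\in S_0$ and $s\in S$, then
  $zs=z\cdot(1,\id_{\im(\theta)})s$ and $(1,\id_{\im(\theta)})s\in S_0$. Hence
  $zS^1=zS_0^1$ and, dually, $S^1z=S_0^1z$. It follows that the $\K$-classes of
  $S$ contained in the ideal $S_0$ are the $\K$-classes of $S_0$. Multiplying an
  element \eqref{eq-path} on either side by an element of $S$ either increases
  $j'-j$ or produces an element of $S_0$. So every element of $S\setminus S_0$
  is alone in its $\J$-class.
\end{proof}

\subsection{Reading a permutation}

The next proposition gives $r+1$ encodings of about $m\log m$ bits as a
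permutation of degree $m$. The product of the encodings reveals whether the
same bits were used every time.

\begin{prop}\label{prop-matching}
  Let $m,r\geq2$, let $\ell=\lceil m/\log m\rceil$, and let $C=(3r+6)^{r+1}$.
  There are a set $\E$ with $|\E|\geq(\ell/C)^m$, a function
  $\kappa:[m]\to[\ell]$, and permutations $g_j^E\in\sym(m)$, for $E\in\E$ and
  $0\leq j\leq r$, such that:
  \begin{enumerate}[\rm (a)]
    \item $g_0^Eg_1^E\cdots g_r^E=\id$ for all $E\in\E$;
    \item if $E_0,\ldots,E_r\in\E$ and
      $g_0^{E_0}g_1^{E_1}\cdots g_r^{E_r}\kappa=\kappa$, then
      $E_0=E_1=\cdots=E_r$.
  \end{enumerate}
  All of these can be computed in time $(3\ell)^m(mr)^{O(1)}$.
\end{prop}
\begin{proof}
  Let $E$ be an $m$-element subset of $[\ell]\times[m]$. For $0\leq j\leq r$,
  sort the points $(s,v)\in E$ by the value of $s+jv$, breaking ties
  lexicographically. This gives a bijection $\sigma_j^E:[m]\to E$. We call the
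  sorted list of values the \textit{$j$th profile} of $E$. It is a multiset of
  $m$ elements of $[(r+1)m]$, and so there are at most
  $\binom{(r+2)m}{m}\leq(3r+6)^m$ possibilities for it. There are
  $\binom{\ell m}{m}\geq\ell^m$ sets $E$. Hence there is a family $\E$ of at
  least $(\ell/C)^m$ of them, all of which have the same $j$th profile
  $c_{j,1}\leq\cdots\leq c_{j,m}$ for every $j$. It can be found by examining
  all $\binom{\ell m}{m}\leq(3\ell)^m$ sets.

  For $E\in\E$ and $p\in[m]$ we define
  $$g_j^E=\sigma_j^E(\sigma_{j+1}^E)^{-1}\quad(0\leq j<r),\qquad
    g_r^E=\sigma_r^E(\sigma_0^E)^{-1},\qquad p\kappa=c_{0,p}.$$
  Part (a) is immediate.

  \textbf{(b).} The identity $2v^2=s^2-2(s+v)^2+(s+2v)^2$ shows that
  $\sum_{(s,v)\in E}v^2$ is determined by the first three profiles of $E$. It
  therefore has the same value $\eta$ for every $E\in\E$.

  Fix $p\in[m]$. Put $p_0=p$, and for $0\leq j\leq r$ put
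  $$p_{j+1}=p_jg_j^{E_j},\qquad z_j=c_{j,p_j},\qquad
    (s_j,v_j)=p_j\sigma_j^{E_j}\in E_j.$$
  If $j<r$, then $(s_j,v_j)$ is also equal to $p_{j+1}\sigma_{j+1}^{E_j}$. Hence
  $s_j+jv_j=z_j$ and $s_j+(j+1)v_j=z_{j+1}$, and so $v_j=z_{j+1}-z_j$. Similarly
  $s_r+rv_r=z_r$ and $s_r=c_{0,p_{r+1}}$. The assumption in (b) says that
  $c_{0,p_{r+1}}=z_0$. It follows that $rv_r=z_r-z_0=v_0+\cdots+v_{r-1}$, and
  therefore
  \begin{equation}\label{eq-convex}
    \sum_{j=0}^{r-1}(v_j-v_r)^2=\sum_{j=0}^{r-1}v_j^2-rv_r^2.
  \end{equation}
  As $p$ runs through $[m]$, the point $(s_j,v_j)$ runs once through $E_j$. So
  the sum over all $p$ of the right hand side of \eqref{eq-convex} is
  $r\eta-r\eta=0$. Hence $v_0=\cdots=v_r$ for every $p$. Then $z_j=z_0+jv_0$, and
  so $s_j=z_j-jv_j=z_0$ for all $j$. Thus, for every $p$, the point $(s_j,v_j)$
  does not depend on $j$, and $E_0=\cdots=E_r$.
\end{proof}

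\section{Specific classes of semigroups}\label{section-classes}

\subsection{Transformations, partial permutations, partitions, and matrices}

\begin{lem}\label{lem-factor}
  Let $U_n$ be as in Theorem~\ref{thm-size}. In time polynomial in $n$ we can
  construct a factor system in $U_n$ of capacity $(1-o(1))\log|U_n|$ in which
  the size of every term is a power of $2$.
\end{lem}
\begin{proof}
  We first give factor systems with at most $n^2$ terms, each of size at most
  $n$ when $n$ is large.

  In $T_n$ and $I_n$, take $Z_j=\{\id\}\cup\{(i\ j):i<j\}$ for $2\leq j\leq n$.
  Every permutation is uniquely a product $z_2\cdots z_n$ with $z_j\in Z_j$. The
  capacity is $\log n!=(1-o(1))n\log n$.

  In $P_n$, let $\ell=\lceil n/\log n\rceil$. For $\ell<j\leq n$ and
  $v\in[\ell]$, let $f_{j,v}$ have the blocks $\{v,j,-v\}$, $\{-j\}$, and
  $\{i,-i\}$ for $i\neq j,v$. Let $f_{j,v}^*$ be obtained from $f_{j,v}$ by
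  changing all signs. Take the sets $\{f_{j,v}:v\in[\ell]\}$, followed by the
  sets $\{f^*_{j,v}:v\in[\ell]\}$. The blocks of
  $\prod_jf_{j,v_j}\prod_jf^*_{j,w_j}$ are
  $$\{v,-v\}\cup\{j:v_j=v\}\cup\{-j:w_j=v\}\qquad(v\in[\ell]),$$
  and these determine every $v_j$ and $w_j$. The capacity is
  $2(n-\ell)\log\ell=(2-o(1))n\log n$.

  In $M_n(F)$, take the sets $\{1+\lambda E_{ij}:\lambda\in F\}$, where $E_{ij}$
  is a matrix unit. List first those with $i>j$, by increasing $j$, and then
  those with $i<j$, by decreasing $i$. The first half of a product is a lower
  unitriangular matrix whose entries below the diagonal are the chosen scalars,
  and dually for the second half. A matrix has at most one factorisation into a
  lower and an upper unitriangular matrix. The capacity is $(n^2-n)\log|F|$.

  In each case, multiply consecutive terms together to obtain terms with between
  $n$ and $n^2$ elements, and discard any smaller product left at the end. Then
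  delete fewer than half of the elements of each term, so that its size is a
  power of $2$. The loss in capacity is at most $\log n$ plus a fraction
  $1/\log n$ of the total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-size}]
  Fix $d$, and let $\Phi$ have $N$ variables and at most $N^d$ clauses. Let $n$
  be least such that the capacity in Lemma~\ref{lem-factor} is at least $N$, so
  that $\log|U_n|=(1+o(1))N$. Add unused variables to $\Phi$ to reach the
  capacity, and apply Proposition~\ref{prop-counting} with $W=U_n$. Here
  $c=O(\log n)$, and $U_n\times I_c$ embeds in $U_{n+c+1}$. In all four cases
  $\log|U_{n+c+1}|=(1+o(1))N$.

  Two applications of an algorithm of the kind in the theorem give $|S|-|S_0|$,
  and hence the number of assignments that falsify $\Phi$. The total time is
  $2^{(1-\varepsilon+o(1))N}$. Since $d$ was arbitrary, this contradicts (A).
\end{proof}

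\subsection{Nilpotent semigroups}\label{subsection-nilpotent}

In this and the next two subsections we prove the following.

\begin{prop}\label{prop-reduction}
  Fix $k\geq4$ and any one of the problems in Theorem~\ref{thm-membership}.
  Deciding whether a $k$-system over $[M]$ has a solution reduces, in time
  $M^{3+o(1)}$, to at most $2^k$ instances of that problem, in each of which
  $|X|=O(M^3)$ and $n^n\leq M^{k+1+o(1)}$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm-membership} from
  Proposition~\ref{prop-reduction}]
  An algorithm with running time $n^{(1-\varepsilon)n}(n|X|)^d$, where $d\geq1$
  and $\varepsilon<1$, decides $k$-systems in time
  $M^{(1-\varepsilon)(k+1)+3d+o(1)}$. This is $O(M^{(1-\varepsilon/2)k})$ for all
  sufficiently large $k$, which contradicts (B).

  The reductions are uniform in $k$. So an algorithm with running time
  $n^{o(n)}(n|X|)^d$ decides $k$-systems in time $f(k)M^{3d+1}$, for some
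  computable $f$. The $k$-clique problem is the special case in which every
  $R_A$ consists of the ordered triangles of a graph, and so
  $\mathrm{FPT}=\mathrm{W}[1]$ would follow.
\end{proof}

Let $A_1,\ldots,A_q$ be the $3$-element subsets of $[k]$. Every variable
$u\in[k]$ belongs to $r+1=\binom{k-1}{2}\geq3$ of them. Apply
Proposition~\ref{prop-matching} with this $r$, and with the least $m\geq2$ for
which $(\ell/C)^{qm}\geq M$. Since $k$ is fixed,
\begin{equation}\label{eq-m}
  qm\log m=(1+o(1))\log M,
\end{equation}
and the time required by Proposition~\ref{prop-matching} is $M^{1/q+o(1)}$.

Identify $[M]$ with a subset of $\E^q$. Let $\Omega=[kq]\times[m]$, and call the
sets $\{b\}\times[m]$ its \textit{rows}. Allot $q$ rows to each variable, so that
a value of the variable specifies an element of $\E$ for each of its rows. We
extend $\kappa$ to $\Omega$ by $(b,p)\kappa=(b,p\kappa)\in[kq]\times[\ell]$.

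For $i\in[q]$ and $a\in R_{A_i}$, we define a permutation $\pi_{i,a}$ of
$\Omega$ that preserves every row. Suppose that $u\in A_i$, and that exactly $j$
of $A_1,\ldots,A_{i-1}$ contain $u$. Then $\pi_{i,a}$ acts on each row of $u$ as
$g_j^E$, where $E$ is the element specified by $a$ for that row. The rows of the
variables outside $A_i$ are fixed pointwise.

\begin{lem}\label{lem-system}
  The following are equivalent:
  \begin{enumerate}[\rm (a)]
    \item the system has a solution;
    \item $\pi_{1,a_1}\cdots\pi_{q,a_q}=\id$ for some $a_i\in R_{A_i}$;
    \item $\pi_{1,a_1}\cdots\pi_{q,a_q}\kappa=\kappa$ for some $a_i\in R_{A_i}$.
  \end{enumerate}
\end{lem}
\begin{proof}
  On a row of the variable $u$, the product acts as
  $g_0^{E_0}\cdots g_r^{E_r}$, where $E_0,\ldots,E_r$ are specified by those
  $a_i$ with $u\in A_i$. If the $a_i$ are the restrictions of a solution, then
  the product is the identity by Proposition~\ref{prop-matching}(a). Clearly (b)
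  implies (c). If (c) holds, then Proposition~\ref{prop-matching}(b) shows that
  the $a_i$ agree on their common variables, and so they combine to give a
  solution.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-reduction} for problem {\rm (a)}]
  We use partial permutations of $\{0,\ldots,q\}\cup([kq+q]\times[m])$. For
  $i\in[q]$ and $a\in R_{A_i}$, let $x_{i,a}$ map $i-1$ to $i$, and map
  $(b+i-1,p)$ to $(b+i,p')$ whenever $(b,p)\in\Omega$ and
  $(b,p)\pi_{i,a}=(b,p')$. It is undefined elsewhere. Let $S$ be generated by
  the $x_{i,a}$. Each generator adds $1$ to the integer, or to the first
  coordinate of the pair, to which it is applied. So $S$ is nilpotent.

  Let $t$ have domain $\{0\}\cup\Omega$, and map $0$ to $q$ and $(b,p)$ to
  $(b+q,p)$. The products that map $0$ to $q$ are those of the form
  $x_{1,a_1}\cdots x_{q,a_q}$. Such a product has the same domain as $t$, and it
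  equals $t$ if and only if $\pi_{1,a_1}\cdots\pi_{q,a_q}=\id$. By
  Lemma~\ref{lem-system}, $t\in S$ if and only if the system has a solution.

  There are at most $qM^3$ generators. The degree is $n=(k+1)qm+q+1$, and so
  $n^n=M^{k+1+o(1)}$ by \eqref{eq-m}. The embeddings of $I_n$ in $T_{n+1}$ and
  $P_n$ give the other two cases.
\end{proof}

\subsection{Green's relations in transformation semigroups}

\begin{proof}[Proof of Proposition~\ref{prop-reduction} for problem {\rm (b)}]
  Let $\Sigma=[kq]\times[\ell]$, and let $\tau$ be a bijection from $\Sigma$ to a
  copy $\Sigma'$. We use partial transformations of the disjoint union of
  $\Omega$, $\Sigma$, $\Sigma'$, and $\{0,\ldots,q,\infty\}$. The generators are
  as follows, and they are undefined at all points not shown.
  $$\begin{array}{c|ccc}
    &\text{on }\Omega&\text{on }\Sigma&\\\hline
    w_{i,a}\quad(i\in[q],\ a\in R_{A_i})&\pi_{i,a}&\id&i-1\mapsto i\\
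    z&\kappa&\id&q\mapsto0\\
    x&\kappa\tau&\tau&0\mapsto\infty\\
    y&\kappa\tau&\tau&q\mapsto\infty
  \end{array}$$
  We have $y=zx$. Hence $x\,\L\,y$, $x\,\D\,y$, and $x\in S^1y$ are equivalent.
  If the system has a solution, then $x=w_{1,a_1}\cdots w_{q,a_q}y$ for the
  $a_i$ in Lemma~\ref{lem-system}(b).

  Conversely, suppose that $x=sy$, where $s$ is a product of generators. Then
  $0s=q$. So neither $x$ nor $y$ occurs in $s$, and $s$ begins with some
  $w_{1,a_1}\cdots w_{q,a_q}$, after which it either ends or continues with $z$.
  Every generator occurring in $s$ fixes $\Sigma$ pointwise. In both cases,
  therefore, $sy$ acts on $\Omega$ as $\pi_{1,a_1}\cdots\pi_{q,a_q}\kappa\tau$.
  This equals $\kappa\tau$, and so Lemma~\ref{lem-system}(c) holds.

  Since $\ell=o(m)$, the degree is $(1+o(1))kqm$, and $n^n=M^{k+o(1)}$.
\end{proof}

\subsection{Bands}

\begin{proof}[Proof of Proposition~\ref{prop-reduction} for problem {\rm (c)}]
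  This time let $m\geq2$ be least such that $\ell^m\geq M$, where
  $\ell=\lceil m/\log m\rceil$. Identify $[M]$ with a set of functions from
  $[m]$ to $[\ell]$. We use transformations of the disjoint union of
  $[k]\times[m]$, $[\ell]$, and $\{*,*_0,*_1\}$, so that $n^n=M^{k+o(1)}$.

  A \textit{partial assignment} is a family $a=(a_u)_{u\in D}$ of elements of
  $[M]$, where $D\subseteq[k]$. For $j\in\{0,1\}$, let $e_{a,j}$ map $*$ to
  $*_j$, map $(u,p)$ to $pa_u$ for all $u\in D$ and $p\in[m]$, and fix all other
  points. Then $e_{a,j}e_{a',j'}=e_{a'',j}$, where $a''$ extends $a$ by the
  values of $a'$ outside $D$. So these transformations form a left regular band.

  Let $S$ be generated by the $e_{a,0}$ with $|D|=1$, and the $e_{a,1}$ with
  $|D|=3$ and $a\notin R_D$. Then $S$ consists of the $e_{a,0}$ with
  $D\neq\varnothing$, and the $e_{a,1}$ for which $a$ violates some relation.
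  Hence
  $$|S|=2(M+1)^k-1-\sum_{D\subseteq[k]}N_D,$$
  where $N_D$ is the number of partial assignments with domain $D$ that violate
  no relation. By applying this to the restriction of the system to every
  non-empty subset of $[k]$, and using M\"obius inversion, we obtain the number
  $N_{[k]}$ of solutions.
\end{proof}

\subsection{Inverse semigroups}

The following proof is a simulation of the kind used in \cite{BMMW}, arranged so
that each bit costs only $1+o(1)$ points.

\begin{proof}[Proof of Theorem~\ref{thm-inverse}]
  Let $\Phi$ have $N$ variables and $h\leq N^d$ clauses. We store an assignment
  in $g=\lceil N/b\rceil$ data registers of $b=\lceil\log N\rceil$ bits each,
  initially zero. Consider the deterministic program that counts through the
  assignments and, for each of them and each clause, scans the registers for a
  true literal. If it finds a satisfying assignment, then it sets the data
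  registers to zero and halts in an accepting state. Otherwise it halts in a
  rejecting state. The program needs a control register with $O(gh)$ values.
  Each instruction specifies old and new values for the control register and for
  one data register, and there are polynomially many instructions.

  Give each register its own interval of $2w$ points, where $w$ is least such
  that $\binom{2w}{w}$ is at least the number of its values. Encode the values by
  distinct $w$-element subsets of the interval. The total number of points is
  $$n=g(b+O(\log b))+O(\log N)=(1+o(1))N.$$
  We identify a configuration with the union of the codes of its registers. An
  instruction is represented by the partial permutation that acts as
  $\theta(\text{old code},\text{new code})$ in the two intervals concerned, and
  as the identity on the other intervals. Its domain contains a configuration if
  and only if the instruction applies to that configuration. It then maps the
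  configuration to its successor and preserves the order.

  Let $D_0$ be the initial configuration, let $D_1$ be the accepting one, and
  let $t=\theta(D_0,D_1)$. Let $S$ be the inverse semigroup generated by
  $\id_{D_0}$ and the instructions. If $\Phi$ is satisfiable, then $t\in S$.
  Conversely, any element of $S$ that maps $D_0$ onto $D_1$, or $D_1$ onto $D_0$,
  gives an undirected path between them in the graph of configurations. Every
  configuration has at most one successor, and $D_1$ has none. So the set of
  configurations from which the program reaches $D_1$ is closed under both
  successors and predecessors. Hence it contains $D_0$, and $\Phi$ is
  satisfiable.

  Thus $\Phi$ is satisfiable if and only if $t\in S$, and this holds if and only
  if $|S|=|\genset{S,t,t^{-1}}|$. Finally, if $t\in S$, then $\genset{S,t}$ is
  regular. If $\genset{S,t}$ is regular, then some product of its generators maps
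  $D_1$ onto $D_0$. A shortest such product does not involve $t$, since $t$
  applies only to $D_0$. So $\Phi$ is satisfiable. An algorithm for any of the
  three problems with running time $O^*(2^{(1-\varepsilon)n})$ would therefore
  contradict (A).
\end{proof}

\section{Algorithms}\label{section-algorithms}

In this section we prove Theorem~\ref{thm-algorithms}. Both membership
algorithms use the element $t$ being tested to decide which products need to be
distinguished from one another.

\subsection{Membership in partition semigroups}

Let $t\in P_n$, and let $K$ be the partition of $[n]$ into the non-empty upper
parts of the blocks of $t$. We say that $x\in P_n$ is \textit{admissible} if the
upper part of every block of $x$ lies within a class of $K$, and every block of
$x$ with empty lower part is a class of $K$. If $xy=t$ for some $y\in P_n$, then
$x$ is admissible: multiplication on the right can only join upper parts, and it
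does not change a block whose lower part is empty.

The \textit{signature} of an admissible $x$ is the partition of $-[n]$ into the
non-empty lower parts of the blocks of $x$, with the following labels. If the
corresponding upper part is non-empty, then the lower part is labelled by the
class of $K$ containing it. Otherwise it has no label. A signature can be
specified by giving the label, or its absence, at the least point of each part,
and that least point at every other point. Hence there are at most $(2n)^n$
signatures.

\begin{lem}\label{lem-signature}
  Let $x$ and $x'$ be admissible and have the same signature. If $y\in P_n$ and
  $xy=t$, then $x'y=t$.
\end{lem}
\begin{proof}
  A class of $K$ that is not a label is a block of both $x$ and $x'$, and hence
  of both $xy$ and $x'y$. A class $B$ that is a label is, in both $x$ and $x'$,
  the union of the upper parts of the blocks labelled $B$.

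  Match the blocks of $x$ and $x'$ that have the same non-empty lower part.
  Which of these blocks are joined on multiplying by $y$, and which lower points
  of the product they acquire, depends only on their lower parts and on $y$. So
  does the partition of the lower points of the product. Since $xy=t$, the
  blocks of $x$ labelled $B$ are all joined to one another, and to no block with
  a different label. The same therefore holds for $x'$, and $x'y$ has the same
  blocks as $xy$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-algorithms}(a)]
  Run the usual enumeration of $S$, starting from $X$ and multiplying stored
  elements on the right by generators. Store an element only if it is admissible
  and its signature is new. This takes time $O^*((2n)^n)$, and every stored
  element belongs to $S$.

  Suppose that $t=a_1\cdots a_l$ with $a_j\in X$. Then $a_1$ is admissible, and
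  by Lemma~\ref{lem-signature} the stored element $x_1$ with the same signature
  satisfies $x_1a_2\cdots a_l=t$. Applying the same argument to $x_1a_2$, and so
  on, we find stored elements $x_j$ with $x_ja_{j+1}\cdots a_l=t$ for all $j$. In
  particular $x_l=t$. So $t\in S$ if and only if $t$ is stored.
\end{proof}

\subsection{Regularity}

For the rest of this section $S=\genset{X}\leq T_n$.

\begin{proof}[Proof of Theorem~\ref{thm-algorithms}(b)]
  An element $x\in S$ is regular if and only if $xsx$ has the same rank as $x$
  for some $s\in S^1$. Indeed, in that case $sx$ permutes $\im(x)$, and its
  idempotent power $e$ satisfies $xe=x$, so that $x\,\L\,e$ and
  $\im(e)=\im(x)$. Such an $s$ can be found, if it exists, by searching the sets
  $\im(x)s$ for a transversal of the kernel of $x$. This takes time $O^*(2^n)$.

  We store at most one idempotent $e_I\in S^1$ with each image $I$, starting
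  with $e_{[n]}=\id$. For every stored $e_I$ and every $a\in X$, we test $e_Ia$.
  If it is not regular, then neither is $S$. Otherwise we obtain an idempotent
  with image $Ia$, and store it if that image is new. The total time is
  $O^*(4^n)$.

  Suppose that every test succeeds. Idempotents $e$ and $f$ with the same image
  satisfy $ef=e$ and $fe=f$, and so they are $\L$-related. Since $\L$ is a right
  congruence, $x\,\L\,e_I$ implies $xa\,\L\,e_Ia\,\L\,e_{Ia}$. By induction every
  element of $S^1$ is $\L$-related to an idempotent. Hence $S^1$ is regular, and
  so is $S$.
\end{proof}

\subsection{Membership in regular transformation semigroups}

Fix $t\in T_n$. The identity belongs to $S$ if and only if $X$ contains a
permutation, and so it suffices to decide whether $t\in S^1$.

A function $\gamma:I\to[n]$ is a \textit{remainder} if $t=x\gamma$ for some
$x\in S^1$ with $\im(x)=I$. Thus $t$ is a remainder, and $t\in S^1$ if and only
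if the inclusion of $\im(t)$ in $[n]$ is a remainder. For $I'\in\I$ we define
$$\Gamma(I')=\{u|_I\,t:\ I\sim I',\ u\in S^1,\ Iu=I'\}.$$
By Proposition~\ref{prop-schreier}, the elements of $\Gamma(I')$ with a given
domain $I\sim I'$ form a single orbit $G_I\gamma$, and we can compute a
representative $\gamma$. The next lemma says that the remainders in a regular
semigroup fall into at most $2^n$ known classes, however many kernels its
elements have.

\begin{lem}\label{lem-remainder}
  \begin{enumerate}[\rm (a)]
    \item If some element of $\Gamma(I')$ is a remainder, then they all are.
    \item If $S$ is regular, then every remainder belongs to some $\Gamma(I')$.
  \end{enumerate}
\end{lem}
\begin{proof}
  \textbf{(a).} Let $I\sim I'$ and $Iu=I'$. If $t=x(u|_I\,t)$ and $\im(x)=I$, then
  $t=(xu)(t|_{I'})$ and $\im(xu)=I'$. If $t=x'(t|_{I'})$ and $\im(x')=I'$, then
  $t=(x'\bar u)(u|_I\,t)$ and $\im(x'\bar u)=I$. Hence $u|_I\,t$ is a remainder if
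  and only if $t|_{I'}$ is.

  \textbf{(b).} Let $t=x\gamma$ and $\im(x)=I$. Choose $y\in S^1$ with $xyx=x$,
  and put $I'=Iy$. Then $I'x=I$, and so $I\sim I'$. Moreover
  $xyt=xyx\gamma=x\gamma$, which gives $\gamma=y|_I\,t\in\Gamma(I')$.
\end{proof}

We define a directed graph with vertex set $\I$. There is an edge from $I'$ to
$J'$ if there exist $a\in X$, $\gamma\in\Gamma(I')$ with some domain $I$, and
$\delta\in\Gamma(J')$ with domain $Ia$, such that $\gamma=a|_I\,\delta$.

\begin{prop}\label{prop-graph}
  Suppose that $S$ is regular. Then $t\in S^1$ if and only if the inclusion of
  $\im(t)$ belongs to $\Gamma(J')$ for some vertex $J'$ reachable from $[n]$.
\end{prop}
\begin{proof}
  ($\Leftarrow$) The set $\Gamma([n])$ contains the remainder $t$. If
  $t=x\gamma$, $\im(x)=I$, and $\gamma=a|_I\,\delta$, then $t=(xa)\delta$ and
  $\im(xa)=Ia$. So, by Lemma~\ref{lem-remainder}(a), $\Gamma(J')$ consists of
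  remainders for every reachable $J'$.

  ($\Rightarrow$) Let $t=a_1\cdots a_l$, where $a_j\in X$ and $l\geq0$. For
  $0\leq j\leq l$, let $\gamma_j$ be the restriction of $a_{j+1}\cdots a_l$ to
  $\im(a_1\cdots a_j)$. This is a remainder, and so it belongs to some
  $\Gamma(I'_j)$ by Lemma~\ref{lem-remainder}(b). We may take $I'_0=[n]$. Then
  $I'_0,\ldots,I'_l$ is a walk in the graph, and $\gamma_l$ is the inclusion of
  $\im(t)$.
\end{proof}

It remains to find the edges. Regularity is used here for a second time.

\begin{lem}\label{lem-edge}
  Suppose that $S$ is regular. Let $I\in\I$, $a\in X$, and $J=Ia$, and let
  $\gamma:I\to[n]$ and $\delta:J\to[n]$. Given generators of $G_I$ and $G_J$, we
  can decide whether $g\gamma=a|_I\,h\delta$ for some $g\in G_I$ and $h\in G_J$ in
  time
  $$O^*\big(2^{O(n)}\min\{|G_J|,\ n^{|I|-|J|}\}\big)$$
  and space $O^*(2^{O(n)})$.
\end{lem}
\begin{proof}
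  We compute $|G_J|$ and use the faster of two methods. The first is to run
  through the elements $h\in G_J$, and to look for $g$ using
  Theorem~\ref{thm-babai}.

  For the second, call $g\in G_I$ \textit{successful} if
  $g\gamma\in a|_I\,G_J\,\delta$, and let $P$ be the partition of $I$ into the
  kernel classes of $a|_I$. We claim that the success of $g$ depends only on the
  partition $Pg$. Suppose that $Pg'=Pg$. Then $g'=s|_I\,g$, where $s\in S^1$
  preserves $I$ and $P$. Choose $x\in S^1$ with $\im(x)=I$. The elements $y=xa$
  and $z=xsa$ have the same kernel, and both have image $J$. Choose $y'\in S$
  with $yy'y=y$. Since $z\in yT_n$, we have $z=yy'z$. It follows that
  $h=(y'z)|_J$ belongs to $G_J$, and that $s|_I\,a|_I=a|_I\,h$. So if $g$ is
  successful, then
  $$g'\gamma=s|_I\,g\gamma\in s|_I\,a|_I\,G_J\,\delta=a|_I\,G_J\,\delta,$$
  which proves the claim.

  A partition of $I$ into $|J|$ classes is determined by the least elements of
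  its classes and the classes of the other points. So there are at most
  $2^nn^{|I|-|J|}$ such partitions. For each of them we use
  Theorem~\ref{thm-babai} to find an element $g\in G_I$ taking $P$ to it, if
  there is one. This $g$ is successful if and only if $g\gamma=a|_I\,\delta'$ for
  some $\delta'\in G_J\delta$. There is at most one function $\delta'$ on $J$
  satisfying the equation, and one more use of Theorem~\ref{thm-babai} decides
  whether it belongs to $G_J\delta$. In both methods the candidates can be
  generated one at a time.
\end{proof}

\begin{algorithm}
  \caption{Test membership in a regular transformation semigroup}
  \label{algorithm-regular}
  \begin{algorithmic}[1]
    \item[\textbf{Input:}] a regular semigroup $S=\genset{X}\leq T_n$, and
      $t\in T_n$
    \item[\textbf{Output:}] whether $t\in S^1$
    \State find $\I$, the relation $\sim$, and the groups $G_I$
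      \Comment{Proposition~\ref{prop-schreier}}
    \State for all $I\sim I'$, choose $\gamma_{I,I'}\in\Gamma(I')$ with domain $I$
    \For{$I\sim I'$, $a\in X$, and $J'\sim Ia$}
      \If{$G_I\,\gamma_{I,I'}$ meets $a|_I\,G_{Ia}\,\gamma_{Ia,J'}$}
        \Comment{Lemma~\ref{lem-edge}}
        \State add an edge from $I'$ to $J'$
      \EndIf
    \EndFor
    \State $J:=\im(t)$; if $J\notin\I$, then \Return false
    \For{$J'\sim J$ reachable from $[n]$}
      \If{the inclusion of $J$ belongs to $G_J\,\gamma_{J,J'}$}
        \Comment{Theorem~\ref{thm-babai}}
        \State \Return true
      \EndIf
    \EndFor
    \State \Return false
  \end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm-algorithms}(c)]
  Algorithm~\ref{algorithm-regular} is correct by Proposition~\ref{prop-graph}.
  It uses Lemma~\ref{lem-edge} at most $8^n|X|$ times, and its other steps take
  time $O^*(2^{O(n)})$. Since $|G_J|\leq n^{|J|}$, the minimum in
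  Lemma~\ref{lem-edge} is at most $n^{n/2}$.

  The group $G_J$ is a homomorphic image of the finite monoid
  $\{s\in S^1:Js=J\}$, and hence of one of its subgroups. So if the subgroups of
  $S$ are solvable, then $G_J$ is solvable. A solvable permutation group of
  degree at most $n$ has order at most $24^{(n-1)/3}$ \cite{Dixon}, and so the
  minimum is $2^{O(n)}$ in this case.
\end{proof}

\section{An example and some questions}\label{section-examples}

Let $\ell=\lceil n/\log n\rceil$, and let $S\leq T_n$ be generated by the
idempotents that map a single point $j>\ell$ into $[\ell]$ and fix the other
points. Then $S$ is a left regular band with $(\ell+1)^{n-\ell}-1=n^{n-o(n)}$
elements, and no two of them have the same kernel. An algorithm that lists the
elements, the $\R$-classes, or the kernels of $S$ therefore takes time
$n^{n-o(n)}$. Algorithm~\ref{algorithm-regular} takes time $2^{O(n)}$ on $S$,
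and time $O^*(2^{O(n)})$ on every band of degree $n$. By
Theorem~\ref{thm-membership}(c), the size of such a band cannot be found in
time $O^*(2^{O(n)})$ unless $\mathrm{FPT}=\mathrm{W}[1]$.

We have not determined the two entries with inequalities in the table of the
introduction. In particular, we do not know whether membership in every regular
transformation semigroup can be tested in time $O^*(2^{O(n)})$. There is also a
difference between our reductions. Those for Theorems~\ref{thm-size}
and~\ref{thm-inverse} use polynomially many generators. Those for
Theorem~\ref{thm-membership} use up to $n^{\delta n}$ generators, where
$\delta>0$ can be made arbitrarily small. This suffices for algorithms whose
running time is polynomial in $|X|$, as it is in \cite{EEMP,FP}. We do not know
whether (B) gives the same bound when $|X|$ is polynomial in $n$.

\end{document}
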